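\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\SigP}{\Sigma_2^{\rm p}}
\newcommand{\PiP}{\Pi_2^{\rm p}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Prime languages]{Prime Languages: The Exact Complexity of\\ Factoring a Finite Set of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-empty finite language other than $\{\eps\}$ is prime if it is not the concatenation of two languages both different from $\{\eps\}$. We prove that testing the primality of a finite language given by a deterministic automaton is $\PiP$-complete, already over two letters. This settles a problem raised by Mateescu, Salomaa, and Yu in 1998, for which Sieder had obtained NP-hardness and membership in $\PiP$.

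The lower bound comes with a nearly optimal gap: For every $\delta>0$, it is $\SigP$-hard to tell whether the language of an $n$-state automaton is a product of at least $n^{1-\delta}$ primes or is itself prime. We also find that splitting a language into a fixed number $m\ge2$ of non-trivial factors is $\SigP$-complete, and that uniqueness of factorization is $\PiP$-complete.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The non-empty finite sets of words over an alphabet form a monoid under concatenation. Each non-identity element of this monoid is a product of irreducible ones, traditionally called prime languages, but neither cancellation nor unique factorization holds. For instance,
\[
\{\eps,a^2\}\{\eps,a\}=\{\eps,a,a^2\}\{\eps,a\}=\{\eps,a\}^3.
\]

The first algorithmic question about this arithmetic is how hard it is to recognize the primes. Mateescu, Salomaa, and Yu \cite{MSY98} proved that primality is decidable and suspected the problem to be NP-complete for finite languages. Martens, Niewerth, and Schwentick \cite{MNS10}, who met the question in the design of XML schemas, showed that it is PSPACE-complete for arbitrary regular languages given by a deterministic finite automaton (shortly, DFA). For finite languages given by a DFA, Sieder \cite{Si19} proved that primality is NP-hard and belongs to $\PiP$, and left its exact complexity open, along with that of decompositions into three or more factors \cite[\S\,5]{Si19}.

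Here we determine both. Primality of a finite language given by a DFA is $\PiP$-complete, so that neither the problem nor its complement is in NP, unless the polynomial hierarchy collapses.

\subsection{Plan of the paper and background}
In \S\,\ref{sec:upper}, we describe decompositions by sets of states and obtain the upper bounds. In \S\,\ref{sec:absorb}, we attach to a quantified Boolean formula a $2\times2$ matrix of finite languages that is the product of a column and a row precisely when the formula is true (Proposition \ref{prop:rank}). In \S\,\ref{sec:main}, we link $r$ copies of the matrix into one language, which has $r+1$ non-trivial factors if the formula is true and is prime otherwise. The results are collected in Theorem \ref{th:main}.

The obstacle to a reduction from a $\SigP$-complete problem is that the factors have to encode an existential witness, while their product has to be written down without knowing the witness. We overcome it through the failure of cancellation: The factors contain optional words, and nearly all products involving these words are already produced by the other words.

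Several ingredients have precedents. The description of decompositions by sets of states is due to Mateescu, Salomaa, and Yu \cite{MSY98}, and is closely related to Conway's theory of factors \cite{Co71}. The reductions in \cite{MNS10,Si19} let the position at which a word is cut select a constraint, and \cite{Si19} numbers the letters in order to keep the automaton small, an idea credited there to Niewerth. We use both devices. In those reductions, however, only one decomposition is possible, so there is no room for an existential choice. Hiding unwanted products in a fixed language is familiar from work on finite substitutions, see \cite{KL03}. Our Lemma \ref{lem:absorb} is a two-sided form of the first equality displayed above, which Fan and Tringali use in \cite[Proposition 3.2(i)]{FT18} to show that power monoids are not cancellative.

As for related problems, regular prefix codes can be decomposed in linear time \cite{CFPR03}. Over one letter, decomposing a finite language amounts to factoring a Boolean polynomial, for which we refer to the NP-completeness theorem of Kim and Roush \cite{KR05}. The primality of automata with respect to \emph{intersection}, studied in \cite{DOSSW26}, is a different notion.

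\subsection{Generalities}
We write $\llb a,b\rrb$ for the set of integers $x$ with $a\le x\le b$, and $\eps$ for the empty word. The \emph{degree} $\deg X$ of a non-empty finite language $X$ is the largest length of its words. We have $\deg XY=\deg X+\deg Y$, and we call $X$ \emph{non-trivial} if $\deg X>0$, that is, $X\ne\{\eps\}$. The factors of a non-empty finite language are non-empty and finite.

A \emph{decomposition} of a non-trivial finite language $L$ is a tuple $(X_1,\ldots,X_m)$ of non-trivial languages with $L=X_1\cdots X_m$, and $m$ is its \emph{length}. We say that $L$ is \emph{prime} if it has no decomposition of length $2$. A \emph{factorization} is a decomposition into primes; factorizations are compared as ordered tuples. By induction on the degree, every decomposition can be refined to a factorization.

A DFA has a set of states $Q$, an initial state $\iota$, and a set of final states $F$. We take the transition function to be total and every state to be reachable. For $S\subseteq Q$ and a language $X$, we let $S\cdot X$ be the set of states reached from $S$ by the words of $X$. If an $n$-state DFA accepts a non-empty finite language $L$, then $\deg L<n$. One can test in polynomial time whether a DFA accepts a non-trivial finite language, and we assume this of all inputs.

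A problem is in $\SigP$ if its positive instances $x$ are described by a condition $\exists y\,\forall z\,R(x,y,z)$, where $y$ and $z$ have polynomially bounded length and $R$ is decidable in polynomial time. It is in $\PiP$ if its complement is in $\SigP$. Hardness refers to polynomial-time many-one reductions. Apart from standard facts on automata, the only result we import is Stockmeyer's theorem \cite{St76}: It is $\SigP$-complete to decide the truth of $\exists\xi\,\forall\eta\,\varphi(\xi,\eta)$, where $\xi$ and $\eta$ are tuples of Boolean variables and $\varphi$ is in disjunctive normal form.

\section{Decompositions and automata}\label{sec:upper}

In this section, $L$ is a non-trivial finite language accepted by an $n$-state DFA.

\begin{lemma}\label{lem:degrees}
Suppose that $L=X_1\cdots X_m=Y_1\cdots Y_m$, with trivial factors allowed.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $X_i\subseteq Y_i$ for all $i$, then $\deg X_i=\deg Y_i$ for all $i$.
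\item If $L$ has only one factorization and $\deg X_i=\deg Y_i$ for all $i$, then $X_i=Y_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\deg X_i\le\deg Y_i$, and both families of degrees add up to $\deg L$.

(ii) Refining the non-trivial factors shows that each of the two products is obtained by grouping consecutive terms of the factorization of $L$. Primes have positive degree, so the degrees determine the grouping.
\end{proof}

For $S,S'\subseteq Q$, we put $[S,S']:=\{w:S\cdot\{w\}\subseteq S'\}$. Thus $[S,S'][S',S'']\subseteq[S,S'']$ and $[\{\iota\},F]=L$.

\begin{definition}
A \emph{route} is a sequence $S_0,\ldots,S_m$ of subsets of $Q$ with $1\le m\le n$, $S_0=\{\iota\}$, and $S_m=F$. Its \emph{factors} are the languages $[S_{i-1},S_i]$. Their product is contained in $L$, and the route is \emph{complete} if the product equals $L$.

A \emph{cut} is a set $S\subseteq Q$ such that $([\{\iota\},S],[S,F])$ is a decomposition of $L$. The \emph{degree} of the cut is $\deg[\{\iota\},S]$.
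\end{definition}

\begin{lemma}\label{lem:routes}
Routes have the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $(X_1,\ldots,X_m)$ is a decomposition of $L$, then the sets $S_i:=\{\iota\}\cdot X_1\cdots X_i$, for $0<i<m$, define a complete route with $X_i\subseteq[S_{i-1},S_i]$ for every $i\in\llb1,m\rrb$.
\item Completeness of a route is a {\rm coNP} condition. So is the condition that the product of the factors equals $L$ after a given word is deleted from a given factor.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $m\le\deg L<n$. The inclusions hold by the definition of the sets $S_i$, and they imply completeness.

(ii) We have to check that each word of $L$, necessarily of length less than $n$, belongs to the product. Membership in a factor is tested by running the automaton from the states of $S_{i-1}$. Membership in the product is then tested in polynomial time by dynamic programming over the prefixes of the word.
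\end{proof}

For $m=2$, the next statement is Sieder's upper bound \cite[\S\,3]{Si19}.

\begin{proposition}\label{prop:upper}
Given the automaton and an integer $m\ge2$, deciding whether $L$ has a decomposition of length $m$ is in $\SigP$.
\end{proposition}

\begin{proof}
The answer is negative if $m\ge n$. Otherwise, guess a route with $m$ factors and a non-empty word of length less than $n$ in each factor, and verify that the route is complete. This is correct by Lemma \ref{lem:routes}.
\end{proof}

\begin{proposition}\label{prop:unique}
The language $L$ has more than one factorization if and only if at least one of the following conditions is satisfied:
\begin{enumerate}[label={\rm(\textsc{u}\arabic*)}]
\item\label{u1} Two distinct cuts have the same degree.
\item\label{u2} There are cuts $S_1,\ldots,S_{m-1}$ of strictly increasing degrees for which the route $\{\iota\},S_1,\ldots,S_{m-1},F$ is not complete.
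\item\label{u3} Some word can be deleted from some factor of a complete route without changing the product.
\end{enumerate}
Consequently, uniqueness of factorization is in $\PiP$.
\end{proposition}

\begin{proof}
Suppose first that $(P_1,\ldots,P_\ell)$ is the only factorization of $L$. If $S$ is a cut, then $[\{\iota\},S]=P_1\cdots P_k$ for an index $k$ determined by the degree of $S$. As all states are reachable, $S=\{\iota\}\cdot P_1\cdots P_k$. This excludes \ref{u1} and, by Lemma \ref{lem:routes}(i), also \ref{u2}. Condition \ref{u3} is excluded by Lemma \ref{lem:degrees}.

Conversely, suppose that all three conditions fail. List all cuts as $S_1,\ldots,S_{m-1}$, in strictly increasing order of degree. The corresponding route is complete; let $Z_1,\ldots,Z_m$ be its factors. For $0<i<m$, we have
\[
Z_1\cdots Z_i\subseteq[\{\iota\},S_i]
\quad\text{and}\quad
Z_{i+1}\cdots Z_m\subseteq[S_i,F].
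\]
By Lemma \ref{lem:degrees}(i), the degree of $Z_1\cdots Z_i$ is that of $S_i$. Hence every $Z_i$ is non-trivial.

Let $(P_1,\ldots,P_\ell)$ be any factorization of $L$. By Lemmas \ref{lem:routes}(i) and \ref{lem:degrees}(i), the set $\{\iota\}\cdot P_1\cdots P_k$ is a cut of degree $\deg P_1\cdots P_k$ whenever $0<k<\ell$. So there are indices $0=i_0<\cdots<i_\ell=m$ such that both $P_k$ and $Z_{i_{k-1}+1}\cdots Z_{i_k}$ are contained in $[S_{i_{k-1}},S_{i_k}]$. In either case, the product over $k$ is $L$. Since \ref{u3} fails, none of these inclusions is strict, and we get $P_k=Z_{i_{k-1}+1}\cdots Z_{i_k}$. But $P_k$ is prime, so $i_k=i_{k-1}+1$. Thus $(Z_1,\ldots,Z_m)$ is the only factorization.

It remains to see that each condition is in $\SigP$. We guess the sets of states, non-empty words in both factors of each alleged cut, and the missing word in \ref{u2} or the deleted word in \ref{u3}. All these words have length less than $n$. The degree of a cut $S$ is computable in polynomial time, being the largest $k<n$ such that a word of length $k$ leads from $\iota$ into $S$. What is left is a conjunction of polynomially many coNP conditions, by Lemma \ref{lem:routes}(ii).
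\end{proof}

\section{Absorbing languages}\label{sec:absorb}

We begin the proof of the lower bounds by restating Stockmeyer's problem. A \emph{subcube} of $\{0,1\}^s$ is either the empty set or the set of all words with prescribed letters in some prescribed positions. It is specified by these prescriptions, and not by a list of its elements.

\begin{definition}
A \emph{covering instance} consists of integers $N,s\ge1$, a simple graph on $\llb1,N\rrb$, and subcubes $K_1,\ldots,K_N$ of $\{0,1\}^s$, with $s$ written in unary. A \emph{solution} is an independent set $I$ of the graph such that $\bigcup_{j\in I}K_j=\{0,1\}^s$.
\end{definition}

\begin{lemma}\label{lem:cover}
It is $\SigP$-hard to decide whether a covering instance has a solution, even if the vertex $N$ is isolated and $K_N=\emptyset$.
\end{lemma}

\begin{proof}
Consider $\exists\xi\,\forall\eta\,\varphi(\xi,\eta)$, with $s\ge1$ universal variables, and discard the terms of $\varphi$ that contain a variable together with its negation. Take one vertex for each remaining term. Join two terms if they contain complementary literals in the variables $\xi$, and let $K_j$ consist of the values of $\eta$ that satisfy the $\eta$-literals of the $j$-th term.

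If a value of $\xi$ witnesses the truth of the formula, then the terms whose $\xi$-literals it satisfies form a solution. Conversely, the $\xi$-literals of the terms in a solution are consistent, and any value of $\xi$ satisfying them is a witness. Finally, adding an isolated vertex with an empty subcube does not affect solvability.
\end{proof}

From now on, we fix a covering instance as in Lemma \ref{lem:cover}. We introduce disjoint alphabets $C:=\{c_1,\ldots,c_N\}$ and $D:=\{d_1,\ldots,d_N\}$, and we set
\begin{gather*}
E:=\{c_id_j:\ i\ne j\text{ and }i,j\text{ are not adjacent}\},\\
U:=(\{\eps\}\cup C^2)(\{\eps\}\cup D),\qquad
V:=(\{\eps\}\cup C)(\{\eps\}\cup D^2\cup E),\qquad
W:=UV.
\end{gather*}
The point of these definitions is that one may add $C$ to $U$, or $D$ to $V$, without changing the product. If one does both, the only new words are those of $CD\setminus E$.

\begin{lemma}\label{lem:absorb}
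We have $\eps\in U\cap V$, $CV\subseteq W$, $UD\subseteq W$, and $W\cap CD=E$.
\end{lemma}

\begin{proof}
The first assertion is clear, and gives $U\cup V\subseteq W$. Put $R:=\{\eps\}\cup D^2\cup E$. Then $CV=CR\cup C^2R$, where $CR\subseteq V$ and $C^2R\subseteq UV$. Likewise, $UD$ is the union of $(\{\eps\}\cup C^2)D\subseteq U$ and $(\{\eps\}\cup C^2)D^2\subseteq UV$. Lastly, the words of length two in $W$ are those of $C^2\cup DC\cup D^2\cup E$.
\end{proof}

Let $t_0,\ldots,t_N$ be new letters, and put $\Delta:=C\cup D\cup\{t_0,\ldots,t_N\}$ and $\Gamma:=\Delta\cup\{0,1\}$. We consider the word
\[
\tau:=t_0\,c_1d_1\,t_1\,c_2d_2\,t_2\cdots t_{N-1}\,c_Nd_N\,t_N.
\]
For $j\in\llb1,N\rrb$, we define $\alpha_j$ and $\beta_j$ by $\tau=\alpha_jc_jd_j\beta_j$, and we set $\alpha_0:=\eps$. Note that $t_N$ occurs in every $\beta_j$ and in no $\alpha_i$.

\begin{lemma}\label{lem:parse}
Let $x=\alpha_iw\beta_j$, where $i\in\llb0,N\rrb$, $j\in\llb1,N\rrb$, and $w\in(C\cup D)^*$.
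\begin{enumerate}[label={\rm(\roman*)}]
\item We have $x=\tau$ if and only if $i=j$ and $w=c_jd_j$.
\item If $x\ne\tau$, then $x$ determines the triple $(i,w,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Erasing the letters of $C\cup D$ from $x$ leaves the word $\sigma=t_0\cdots t_{i-1}t_j\cdots t_N$, which equals $t_0\cdots t_N$ exactly when $i=j$.

If $i\ne j$, then $i$ is the length of the longest common prefix of $\sigma$ and $t_0\cdots t_N$, and the next letter of $\sigma$ is $t_j$. So $x$ determines $i$ and $j$, and hence $w$.

If $i=j$, then $x$ is obtained from $\tau$ by replacing the block between $t_{j-1}$ and $t_j$ with $w$. Either $w=c_jd_j$ and $x=\tau$, or this is the only block in which $x$ and $\tau$ differ. In the latter case, $x$ determines $j$ and $w$.
\end{proof}

We can now define our matrix. Set
\[
A:=\{\alpha_0,\ldots,\alpha_N\},\qquad
B:=\{\eps\}\cup\bigcup_{j=1}^N\beta_jK_j,\qquad
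T:=\tau\{0,1\}^s,
\]
and
\[
\begin{pmatrix}\Lambda_{00}&\Lambda_{01}\\ \Lambda_{10}&\Lambda_{11}\end{pmatrix}
:=
\begin{pmatrix}AWB\cup T&AW\\ WB&W\end{pmatrix}.
\]
Each entry is a finite language over $\Gamma$ that contains $\eps$.

\begin{proposition}\label{prop:rank}
The three conditions below are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item The covering instance has a solution.
\item There are languages $X_0,X_1,Y_0,Y_1$, all containing $\eps$, such that $\Lambda_{ef}=X_eY_f$ for $e,f\in\{0,1\}$.
\item There are $X\subseteq\Lambda_{01}$ and $Y\subseteq\Lambda_{10}$ such that $XY=\Lambda_{00}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) $\Rightarrow$ (b): Given a solution $I$, put $X':=\{\alpha_ic_i:i\in I\}$ and $Y':=\bigcup_{j\in I}d_j\beta_jK_j$, and define
\begin{equation}\label{eq:factors}
X_0:=AU\cup X',\qquad X_1:=U,\qquad Y_0:=VB\cup Y',\qquad Y_1:=V.
\end{equation}
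Lemma \ref{lem:absorb} gives $X'V\subseteq ACV\subseteq AW$ and $UY'\subseteq UDB\subseteq WB$. Therefore
\[
X_1Y_1=W,\qquad X_0Y_1=AW,\qquad X_1Y_0=WB,\qquad X_0Y_0=AWB\cup X'Y'.
\]
Now $X'Y'$ is the union of the sets $\alpha_ic_id_j\beta_jK_j$ with $i,j\in I$. If $i\ne j$, then $c_id_j\in E\subseteq W$, because $I$ is independent, and the set lies in $AWB$. The sets with $i=j$ have union $\bigcup_{j\in I}\tau K_j=T$. Thus $X_0Y_0=\Lambda_{00}$.

(b) $\Rightarrow$ (c): Take $X:=X_0\subseteq X_0Y_1$ and $Y:=Y_0\subseteq X_1Y_0$.

(c) $\Rightarrow$ (a): Let $\eta\in\{0,1\}^s$, and write $\tau\eta=xy$ with $x\in X$ and $y\in Y$. Then $x=\alpha_iw$ and $y=w'b$ for some $i\in\llb0,N\rrb$, $w,w'\in W$, and $b\in B$. The letter $t_N$ must occur in $b$, so $b\in\beta_jK_j$ for some $j$. Separating the letters of $\Delta$ from the bits, we obtain $\eta\in K_j$ and $\alpha_iww'\beta_j=\tau$. By Lemma \ref{lem:parse}(i), it follows that $i=j$ and $ww'=c_jd_j$. Since $c_jd_j\notin W$ by Lemma \ref{lem:absorb}, we must have $w=c_j$ and $w'=d_j$.

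We can thus choose, for each $\eta\in\{0,1\}^s$, an index $j=j(\eta)$ such that
\[
\eta\in K_j,\qquad \alpha_jc_j\in X,\qquad d_j\beta_j\eta\in Y.
\]
Let $I$ be the set of chosen indices. The corresponding subcubes cover $\{0,1\}^s$, and we claim that $I$ is independent.

Take distinct $i,j\in I$, with $j=j(\eta)$. The word $\alpha_ic_id_j\beta_j\eta$ belongs to $XY=\Lambda_{00}$, and it is not in $T$, by Lemma \ref{lem:parse}(i). Hence it lies in $AWB$. As it contains $t_N$, we get $\alpha_ic_id_j\beta_j=\alpha_kw\beta_l$ for some indices $k,l$ and some $w\in W$. Lemma \ref{lem:parse}(ii) yields $w=c_id_j$, so $c_id_j\in W\cap CD=E$. This means that $i$ and $j$ are not adjacent.
\end{proof}

\begin{lemma}\label{lem:small}
Deterministic automata for the four languages $\Lambda_{ef}$ can be constructed from the covering instance in polynomial time.
\end{lemma}

\begin{proof}
The set $W$ has $O(N^6)$ words. So each $\Lambda_{ef}$ is the union of polynomially many explicitly given sets $xK$, where $x\in\Delta^*$ and $K$ is one of $\{\eps\}$, $\{0,1\}^s$, $K_1,\ldots,K_N$. Moreover, $x$ determines $K$. Indeed, $K=\{\eps\}$ if $t_N$ does not occur in $x$; we have $K=\{0,1\}^s$ if $x=\tau$, since $\tau\notin AW\beta_j$ by Lemmas \ref{lem:absorb} and \ref{lem:parse}(i); and Lemma \ref{lem:parse}(ii) applies in the remaining cases.

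Discard the empty sets $xK$, form the prefix tree of the remaining words $x$, and attach to each node $x$ a chain of at most $s$ states recognizing $K$. The tree reads letters of $\Delta$ and the chains read bits. After adding a sink, we therefore have a DFA.
\end{proof}

\section{The complexity of primality}\label{sec:main}

We keep the notation of \S\,\ref{sec:absorb} and fix an integer $r\ge1$. Let $\Omega$ be the alphabet consisting of disjoint copies $\Gamma_1,\ldots,\Gamma_r$ of $\Gamma$ and new letters $z_0,\ldots,z_r$. For $X\subseteq\Gamma^*$, we denote by $X^{(k)}$ its copy over $\Gamma_k$. With $z^0=\eps$ and $z^1=z$, we define
\[
L_r:=\bigcup_{e_0,\ldots,e_r\in\{0,1\}}
z_0^{e_0}\,\Lambda^{(1)}_{e_0e_1}\,z_1^{e_1}\,\Lambda^{(2)}_{e_1e_2}\cdots\Lambda^{(r)}_{e_{r-1}e_r}\,z_r^{e_r}.
\]
The alphabets being disjoint, we have, for $w_k\in\Gamma_k^*$ and $e_k\in\{0,1\}$,
\begin{equation}\label{eq:member}
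z_0^{e_0}w_1z_1^{e_1}\cdots w_rz_r^{e_r}\in L_r
\iff
w_k\in\Lambda^{(k)}_{e_{k-1}e_k}\text{ for all }k\in\llb1,r\rrb.
\end{equation}
In particular, $L_r$ contains $\eps$ and $z_0z_1\cdots z_r$.

\begin{proposition}\label{prop:chain}
The language $L_r$ satisfies the following alternative.
\begin{enumerate}[label={\rm(\roman*)}]
\item If the covering instance has a solution, then $L_r$ has a decomposition of length $r+1$ and more than one factorization.
\item If it has no solution, then $L_r$ is prime.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Starting from a solution $I$ and the languages in \eqref{eq:factors}, set
\[
M_0:=\bigcup_{e}z_0^eX_e^{(1)},\qquad
M_k:=\bigcup_{e}Y_e^{(k)}z_k^eX_e^{(k+1)}\quad(0<k<r),\qquad
M_r:=\bigcup_{e}Y_e^{(r)}z_r^e,
\]
where $e$ ranges over $\{0,1\}$. Expanding the product and using $X_eY_f=\Lambda_{ef}$, we find $M_0\cdots M_r=L_r$. Each $M_k$ contains $z_k$, and so is non-trivial.

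Since $N$ is isolated and $K_N=\emptyset$, both $I\setminus\{N\}$ and $I\cup\{N\}$ are solutions. Each factor in the decomposition given by the former is contained in the corresponding factor given by the latter. The first inclusion is strict, because $\alpha_Nc_N\notin AU$. By Lemma \ref{lem:degrees}, $L_r$ has more than one factorization.

(ii) Suppose that $L_r=PR$ with $P$ and $R$ non-trivial. In a word of $L_r$, the letter $z_0$ can only occur in the first position. As $P$ contains a non-empty word, no word of $R$ contains $z_0$. Symmetrically, no word of $P$ contains $z_r$. Splitting $z_0\cdots z_r$, we thus find $k\in\llb1,r\rrb$ such that
\[
z_0\cdots z_{k-1}\in P\quad\text{and}\quad z_k\cdots z_r\in R.
\]
Put $X:=P\cap\Gamma_k^*$ and $Y:=R\cap\Gamma_k^*$. Then $Xz_k\cdots z_r$ and $z_0\cdots z_{k-1}Y$ are subsets of $L_r$, and $XY=L_r\cap\Gamma_k^*$. So \eqref{eq:member} gives
\[
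X\subseteq\Lambda_{01}^{(k)},\qquad Y\subseteq\Lambda_{10}^{(k)},\qquad XY=\Lambda_{00}^{(k)}.
\]
By Proposition \ref{prop:rank}, the instance has a solution.
\end{proof}

To pass to two letters, we use that every factor of a language containing $\eps$ is a subset of that language. The same observation serves to transfer factorizations between power monoids in \cite[Theorem 3.8]{FT18} and \cite[Proposition 3.2]{AT21}.

\begin{lemma}\label{lem:code}
Let $h:\Omega^*\to\{0,1\}^*$ be an injective homomorphism, and let $L\subseteq\Omega^*$ be a non-trivial finite language with $\eps\in L$. Applying $h$ to each factor gives a bijection between the decompositions of $L$ and those of $h(L)$, under which factorizations correspond to factorizations.
\end{lemma}

\begin{proof}
If $h(L)=Y_1\cdots Y_m$, then every $Y_i$ contains $\eps$, and hence $Y_i\subseteq h(L)$. So $Y_i=h(X_i)$ for a unique language $X_i$, and $L=X_1\cdots X_m$ by injectivity. This proves the first assertion. The factors also contain $\eps$, so the same assertion shows that $X_i$ is prime if and only if $h(X_i)$ is.
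\end{proof}

Order $\Omega$ linearly, in such a way that $z_0<\Gamma_1<z_1<\cdots<\Gamma_r<z_r$, and put $b:=\lceil\log_2|\Omega|\rceil$. We let $h$ map the letters of $\Omega$, in this order, to the first $|\Omega|$ words of $\{0,1\}^b$ in lexicographic order.

\begin{lemma}\label{lem:size}
The minimal DFA of $h(L_r)$ can be constructed in time polynomial in $r$ and the size of the covering instance. It has at most $c\,r\log_2(2r)$ states, where $c$ is a fixed polynomial in the size of the instance.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the product of the four automata of Lemma \ref{lem:small}, with $n_0$ states and initial state $q_0$. The state reached by a word tells to which of the $\Lambda_{ef}$ the word belongs; we say that the state \emph{accepts} those languages.

We first build a DFA for $L_r$. It has an initial state $\iota$, a terminal state $\omega$, a sink, and states $(k,e,q)$, where $k\in\llb1,r\rrb$, $e\in\{0,1\}$, and $q$ is a state of $\mathcal D$. In the notation of \eqref{eq:member}, the triple records that $w_k$ is being read and $e_{k-1}=e$. The transitions are as follows, and all those not listed lead to the sink.
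\begin{itemize}
\item From $\iota$, a letter $a\in\Gamma_k$ leads to $(k,0,q_0\cdot a)$; the letter $z_k$ leads to $(k+1,1,q_0)$ if $k<r$; and $z_r$ leads to $\omega$.
\item From $(k,e,q)$, a letter $a\in\Gamma_k$ leads to $(k,e,q\cdot a)$. If $q$ accepts $\Lambda_{e1}$, then $z_k$ acts as it does from $\iota$. If $q$ accepts $\Lambda_{e0}$, then all letters greater than $z_k$ act as they do from $\iota$.
\end{itemize}
The final states are $\iota$, $\omega$, and the triples $(k,e,q)$ such that $q$ accepts $\Lambda_{e0}$. Since every $\Lambda_{ef}$ contains $\eps$, this automaton accepts $L_r$ by \eqref{eq:member}.

A DFA for $h(L_r)$ is obtained by taking as states the pairs $(p,u)$, where $p$ is a state of the above automaton and $u$, a binary word of length less than $b$, is the part of the current codeword read so far. Unused codewords lead to the sink. This automaton can be constructed and minimized in polynomial time.

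To count the states that remain, let $p=(k,e,q)$. The letters whose codewords begin with $u$ form an interval of $\Omega$. If this interval misses $\Gamma_k\cup\{z_k\}$, then $u\ne\eps$ and the interval lies entirely below $\Gamma_k$ or entirely above $z_k$. So $(p,u)$ is equivalent either to the sink or to $(\iota,u)$. There are at most $b(|\Gamma|+1)$ other words $u$. Also, $(\omega,u)$ is equivalent to the sink for $u\ne\eps$. The minimal DFA therefore has at most
\[
2rn_0\,b\,(|\Gamma|+1)+2^b+2
\]
states. As $2^b<2|\Omega|\le2(r+1)(|\Gamma|+1)$, the bound follows.
\end{proof}

\begin{theorem}\label{th:main}
Consider finite languages $L$ given by a DFA with $n$ states, over an alphabet that is either part of the input or fixed and of size at least two.
\begin{enumerate}[label={\rm(\roman*)}]
\item Deciding whether $L$ is prime is $\PiP$-complete.
\item For each $m\ge2$, deciding whether $L$ is a product of $m$ non-trivial languages is $\SigP$-complete.
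\item Deciding whether $L$ has only one factorization is $\PiP$-complete.
\item For each $\delta\in(0,1)$, it is $\SigP$-hard to distinguish the languages having a factorization of length at least $n^{1-\delta}$ from the prime ones.
\end{enumerate}
The lower bounds hold for minimal automata and languages containing $\eps$.
\end{theorem}

\begin{proof}
The upper bounds are Propositions \ref{prop:upper} and \ref{prop:unique}. For the lower bounds, fix $m$ and $\delta$, and choose an integer $r_\delta$ such that $\log_2(2r)\le r^{\delta/2}$ for all $r\ge r_\delta$. Given a covering instance as in Lemma \ref{lem:cover}, take $c$ from Lemma \ref{lem:size} and put
\[
r:=\max\bigl(m,\ r_\delta,\ \lceil c\rceil^{\lceil2/\delta\rceil}\bigr).
\]
We output the minimal DFA of $L:=h(L_r)$, which takes polynomial time. Its number of states satisfies $n\le c\,r\log_2(2r)\le r^{1+\delta}$, so that $r\ge n^{1-\delta}$.

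We now apply Proposition \ref{prop:chain} and Lemma \ref{lem:code}. If the instance has no solution, then $L$ is prime, and in particular has only one factorization. If it has a solution, then $L$ has more than one factorization, as well as a decomposition of length $r+1$. By grouping factors, we obtain a decomposition of length $m$; by refining them, we obtain a factorization of length at least $n^{1-\delta}$. All four lower bounds thus follow from Lemma \ref{lem:cover}.
\end{proof}

\begin{remark}
The exponent in Theorem \ref{th:main}(iv) cannot be raised to $1$, since a decomposition has at most $\deg L<n$ factors. Two letters are also needed, unless the polynomial hierarchy collapses: A finite unary language accepted by an $n$-state DFA has at most $n$ words, so its factors can be guessed outright and primality is in coNP.
\end{remark}

\section{Prospects for future research}

Proposition \ref{prop:upper} and Theorem \ref{th:main} locate the complexity of the \emph{largest} length of a factorization. We do not know the corresponding answer for the smallest length. The difficulty is that the enlargement of factors in Lemma \ref{lem:routes}(i) need not preserve primality, as the example in \S\,\ref{sec:intro} shows. In particular, given a DFA for a finite language, is the problem of deciding whether the language is a product of exactly two primes in the polynomial hierarchy?

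\end{document}
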